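\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vr}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\oC}{\overline C}
\newcommand{\ave}{\mathrm{Ave}}
\newcommand{\triple}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Almost band preservers and Fatou norms]{Almost band preservers on Banach lattices with a Fatou norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every $\vr$-band preserving linear map on a Dedekind complete Banach lattice with a Fatou norm is shown to lie within $4\vr$ of a band preserving operator. Oikhberg and Tradacete proved this when the norm is order continuous or the map is positive. The result fails for $\sigma$-Dedekind complete lattices. It extends to maps between two ideals of a vector lattice, and there the constant $4$ is optimal. On a single order continuous lattice, $4$ can be lowered to $3.89$, but not below $5/2$. We also prove that $\vr$-band preserving maps on arbitrary Banach lattices are automatically continuous.
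\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the approximation of almost band preserving maps by band preserving ones. An operator $S$ on a Banach lattice $X$ is \emph{band preserving} (BP) if it leaves every band invariant. By a theorem of Abramovich, Veksler and Koldunov \cite{AVK}, this happens exactly when $S$ is \emph{central}, that is, when $|Sx|\le\lambda|x|$ for some $\lambda$ and all $x$. Oikhberg and Tradacete \cite{OT} call a linear map $T:X\to X$ \emph{$\vr$-band preserving} ($\vr$-BP) if
$$
\big\||Tx|\wedge y\big\|\le\vr\|x\|\qquad\text{whenever } y\ge0 \text{ and } y\perp x .
$$

Their main stability theorem \cite[Theorem 5.1]{OT} places every $\vr$-BP operator on an order continuous lattice within $4\vr$ of a BP operator. They reach the same conclusion on Dedekind complete lattices with a \emph{Fatou norm} (meaning that $0\le x_i\uparrow x$ implies $\|x_i\|\uparrow\|x\|$), but only for positive operators \cite[Proposition 5.2]{OT}. They also show that stability holds on $C(K)$ spaces and fails on some Banach lattices \cite[Theorem 6.2 and Proposition 7.1]{OT}.

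Our main result, Theorem \ref{t:main}, requires neither order continuity nor positivity: \emph{if $X$ is Dedekind complete and has a Fatou norm, then every $\vr$-BP linear map $T$ on $X$ is bounded, and there is a BP operator $S$ with $\|S\|\le\|T\|$ and $\|T-S\|\le4\vr$.}

As in \cite{OT}, we start from the block diagonal parts $T_Q$ of $T$ with respect to finite decompositions $Q$ of $X$ into bands, which satisfy $\|T-T_Q\|\le4\vr$. The problem is to extract a limit from them. For positive $T$ they decrease (compare \cite{Voigt}), and for order continuous $X$ one can use weak$^*$ compactness. In general neither method is available, since $T$ need not be regular and $X$ may have no non-zero order continuous functional. We construct the limit by a stopping argument instead. Its countable part adapts the idea behind the solution of the ``Big Match'' by Blackwell and Ferguson \cite{BF}, with the quadratic potential used in approachability and regret matching \cite{Bl,HM}. The general case follows by induction along chains of subalgebras, in the spirit of Maharam's proof of the lifting theorem \cite{Mah}.

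Section \ref{s:auto} shows that $\vr$-BP maps are bounded on every Banach lattice. This was known for order continuous lattices, K\"othe spaces with a Fatou norm and certain spaces $C_0(K,X)$ \cite[Section 3]{OT}. Section \ref{s:select} contains the stopping argument. In Section \ref{s:stability} we prove the main result, in a form which allows the domain and the range to be different ideals of one vector lattice (Theorem \ref{t:pair}). We deduce that, on an arbitrary Banach lattice, the adjoint of an $\vr$-BP map is within $4\vr$ of a BP operator. In Section \ref{s:constant} we show that $4$ is the best constant in Theorem \ref{t:pair}. It is not the best one in \cite[Theorem 5.1]{OT}, where the optimal value lies between $5/2$ and $3.89$. Section \ref{s:counter} shows that $\sigma$-Dedekind completeness does not suffice for stability.

Two questions are not settled here. One is the exact constant for maps of a lattice into itself. The other concerns weakly Fatou norms which are not equivalent to Fatou norms (Remark \ref{r:weak}).

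Scalars are real throughout. Unexplained terminology follows \cite{MN}, and results of \cite{OT} are numbered as in the arXiv version.

\section{Automatic continuity}\label{s:auto}

\begin{definition}\label{d:pair}
Let the Banach lattices $X$ and $Y$ be order dense ideals of the same Archimedean vector lattice. A linear map $T:X\to Y$ is $\vr$-BP if $\||Tx|\wedge y\|_Y\le\vr\|x\|_X$ for all disjoint $x\in X$ and $y\in Y_+$. It is BP if this holds with $\vr=0$.
\end{definition}

The basic examples are $X=Y$, and two K\"othe spaces on the same measure space (as in \cite[Remark 3.5]{OT}).

\begin{theorem}\label{t:auto}
Every $\vr$-BP linear map $T:X\to Y$ is bounded.
\end{theorem}

We combine a gliding hump argument, similar to those in \cite[Section 3]{OT}, with the closed graph theorem.

\begin{lemma}\label{l:ideal}
For every $e\in X_+$, the map $T$ is bounded on the ideal generated by $e$, equipped with its order unit norm.
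\end{lemma}

\begin{proof}
Identify this ideal with a space $C(\Omega)$, $\Omega$ compact, so that $e$ becomes the constant $1$. For $u\in C(\Omega)_+$ and $y\in Y$ put $p_u(y)=\sup_n\||y|\wedge nu\|$. Then $p_u$ is a seminorm dominated by the norm of $Y$, and $p_u(y)=0$ only if $y\perp u$. Moreover,
\begin{equation}\label{e:pu}
p_u(Tf)\le\vr\|e\|\,\|f\|_\infty\qquad(f\in C(\Omega),\ f\perp u).
\end{equation}

We claim that for every non-empty open $U\subset\Omega$ there is a non-zero $u\ge0$, vanishing off $U$, such that $p_u\circ T$ is continuous on $C(\Omega)$. If $U$ contains an isolated point $t$, then $u=\chi_{\{t\}}$ works, by \eqref{e:pu} applied to $f-f(t)u$. Otherwise $U$ contains a sequence of disjoint non-empty open sets $U_n$. Choose continuous $h_n,u_n:\Omega\to[0,1]$, vanishing off $U_n$, with $h_nu_n=u_n\ne0$. Suppose no $p_{u_n}\circ T$ is continuous. Since $(1-h_n)f\perp u_n$ for all $f$, by \eqref{e:pu} there are $f_n$ with $\|f_n\|_\infty\le2^{-n}$ and $p_{u_n}(T(h_nf_n))\ge n$. For $f=\sum_nh_nf_n$ we have $f-h_nf_n\perp u_n$. Hence $\|Tf\|\ge p_{u_n}(Tf)\ge n-\vr\|e\|$ for all $n$. This is absurd, and the claim follows.

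Now let $\|f_k\|_\infty\to0$ and $Tf_k\to y$. If $v=|y|\wedge e\ne0$, take $u$ as in the claim for $U=\{v>0\}$. Then $p_u(y)=\lim_k p_u(Tf_k)=0$, although $|y|\wedge u\ge v\wedge u\ne0$. So $y\perp e$, and
$$
\|y\|=\lim_k\big\||Tf_k|\wedge|y|\big\|\le\lim_k\vr\|f_k\|_X=0 .
$$
The closed graph theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:auto}]
Otherwise there are $x_n$ with $\|x_n\|\le4^{-n}$ and $\|Tx_n\|\ge1$. For $e=\sum_n2^n|x_n|$ we have $|x_n|\le2^{-n}e$, which contradicts Lemma \ref{l:ideal}.
\end{proof}

In the terminology of \cite[Section 4]{OT}, an operator $T$ on $X$ lies in the \emph{$\vr$-center} if there is $\lambda$ with $\|(|Tx|-\lambda|x|)_+\|\le\vr\|x\|$ for all $x$. Such operators are $\vr$-BP, and the converse is left open there. It holds up to an arbitrarily small increase of $\vr$.

\begin{corollary}\label{c:center}
An $\vr$-BP linear map $T$ on a Banach lattice $X$ lies in the $\vr'$-center for every $\vr'>\vr$. Its adjoint is $\vr$-BP.
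\end{corollary}

\begin{proof}
Given $x$ and $\lambda>0$, let $y=|Tx|/\lambda$, $x_1=(x\wedge y)\vee(-y)$ and $x_2=x-x_1$. Then $|x_1|\le y$, while $|x_2|=(|x|-y)_+$ is disjoint from $w=(|Tx|-\lambda|x|)_+$. From $w\le|Tx_2|\wedge w+|Tx_1|$ we get
$$
\|w\|\le\big(\vr+\|T\|^2/\lambda\big)\|x\| .
$$
This proves the first assertion. By \cite[Proposition 4.3]{OT}, an operator lies in the $\vr'$-center if and only if its adjoint does, which gives the second.
\end{proof}

\section{Limits along partitions}\label{s:select}

Let $K$ be an extremally disconnected compact Hausdorff space, and $\cB$ the complete Boolean algebra of its clopen sets. Thus $\bigvee_iH_i$ is the closure of $\bigcup_iH_i$. By a \emph{partition} we mean a finite partition of $K$ into clopen sets, and $P\prec Q$ means that $Q$ refines $P$. A function is \emph{$P$-measurable} if it is constant on each member of $P$, and a set is $P$-measurable if its indicator is. A real function which is $P$-measurable for some $P$ is \emph{simple}.

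Let $\oC$ be the set of continuous functions $K\to[-\infty,\infty]$. It is order isomorphic to the unit ball of $C(K)$, so it is a complete lattice satisfying the infinite distributive laws. For $f,g\in\oC$ and $H\in\cB$, write $[f,g]_H$ for the function equal to $f$ on $H$ and to $g$ off $H$.

Call $C\subset\oC$ \emph{lower closed} if it contains every minorant of each of its elements, and the supremum of each of its non-empty upward directed subsets. (These are the Scott closed sets.) Call $C$ \emph{upper closed} if $-C$ is lower closed.

Suppose that for each $A\in\cB$ and $n\in\mathbb N$ we are given a simple function $\gamma_n(A)$ with
$$
|\gamma_n(A)|\le n^{1/4}\chi_A .
$$
No relation between these functions is assumed. For a partition $P$, let $G(P,n)$ be the convex hull of the functions
\begin{equation}\label{e:gen}
\sum_{A\in Q}\gamma_{n_A}(A),\qquad\text{where } P\prec Q \text{ and } n_A\ge n \text{ for all } A\in Q .
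\end{equation}
Let $G^\downarrow(P,n)$ and $G^\uparrow(P,n)$ be the smallest lower closed and the smallest upper closed set containing $G(P,n)$. All three sets shrink as $P$ is refined and $n$ grows.

\begin{theorem}\label{t:select}
There is $\phi\in\oC$ such that $\phi\in G^\downarrow(P,n)\cap G^\uparrow(P,n)$ for all $P$ and $n$.
\end{theorem}

For a subalgebra $\cA\subset\cB$, let $\widehat\cA$ be the smallest subalgebra which contains $\cA$ and is closed under arbitrary suprema in $\cB$. Put
$$
G^\downarrow(\cA)=\bigcap_{P\subset\cA,\ n\in\mathbb N}G^\downarrow(P,n),
$$
and define $G^\uparrow(\cA)$ in the same way. Note that only $P$ is required to lie in $\cA$, not the refinements $Q$ in \eqref{e:gen}.

\begin{lemma}\label{l:mix}
If $H$ is $P$-measurable, then $G(P,n)$ is stable under the operation $[\cdot,\cdot]_H$. If $H\in\widehat\cA$, then so are $G^\downarrow(\cA)$ and $G^\uparrow(\cA)$.
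\end{lemma}

\begin{proof}
Let $H$ be $P$-measurable. The family \eqref{e:gen} is clearly stable. So is its convex hull, because $[\sum_ia_if_i,\sum_jb_jg_j]_H=\sum_{i,j}a_ib_j[f_i,g_j]_H$ for convex combinations.

In each variable separately, $[\cdot,\cdot]_H$ is increasing and preserves directed suprema, so preimages of lower closed sets are lower closed. Using this in the first variable and then in the second, we see that $G^\downarrow(P,n)$ is stable. Hence the lower closed set $C=G^\downarrow(\cA)$ is stable for every $H\in\cA$.

Let $\mathcal S$ be the family of all $H\in\cB$ for which $C$ is stable. It is closed under complements. It is closed under finite unions, since $[f,g]_{H\cup J}=[f,[f,g]_J]_H$. If $H_i\uparrow H$ with $H_i\in\mathcal S$, and $f,g\in C$, then the functions
$$
\big[[f,-\infty]_{H_i},g\big]_H\le[f,g]_{H_i}
$$
belong to $C$ and increase to $[f,g]_H$. So $H\in\mathcal S$, and $\widehat\cA\subset\mathcal S$. The case of $G^\uparrow(\cA)$ is symmetric.
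\end{proof}

Fix real numbers $\lambda<\mu$. Say that $H\in\cB$ is \emph{high for $\cA$} if $[\lambda,-\infty]_H\in G^\downarrow(\cA)$, and \emph{low for $\cA$} if $[\mu,\infty]_H\in G^\uparrow(\cA)$. Both properties pass to clopen subsets, to suprema of upward directed families, and to smaller algebras. Call $\cA$ \emph{invariant} if it contains the level sets of $\gamma_n(A)$ for all $A\in\cA$ and $n\in\mathbb N$.

\begin{lemma}\label{l:countable}
If $\cA$ is countable and invariant, then there is $H\in\widehat\cA$ such that $H$ is high and $H^c$ is low for $\cA$.
\end{lemma}

\begin{proof}
Choose recursively partitions $P_1\prec P_2\prec\cdots$ in $\cA$ so that every partition in $\cA$ is refined by some $P_k$, and
$$
g_k=\sum_{A\in P_k}\gamma_k(A)
$$
is $P_{k+1}$-measurable. Note that $|g_k|\le k^{1/4}$.

\emph{Step 1.} Suppose $p_n,\dots,p_N\ge0$ are functions with sum $1$, and $p_k$ is $P_k$-measurable for each $k$. We show that $\sum_kp_kg_k\in G(P_n,n)$.

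For $u\in(0,1]$ and $t\in K$, let $\tau_u(t)$ be the least $k$ with $p_n(t)+\dots+p_k(t)\ge u$. The set $\{\tau_u=k\}$ is $P_k$-measurable. The members of $P_k$ contained in it, for $k=n,\dots,N$, together form a refinement of $P_n$. Hence $t\mapsto g_{\tau_u(t)}(t)$ has the form \eqref{e:gen}. Only finitely many such functions arise as $u$ varies, and $\sum_kp_kg_k=\int_0^1g_{\tau_u}\,du$.

\emph{Step 2.} Fix $n$, and for $k\ge n$ put
$$
d_k=\frac{g_k-\lambda}{k},\qquad s_k=\sum_{j=n}^{k-1}d_j,\qquad q_k=\frac{(s_k)_+}{k}.
$$
Then $s_n=0$, and $q_k$ is $P_k$-measurable. Summing the elementary inequality $(s+d)_+^2\le s_+^2+2s_+d+d^2$, we obtain for every $N$
\begin{equation}\label{e:regret}
\sum_{k=n}^Nq_k(g_k-\lambda)=\sum_{k=n}^N(s_k)_+d_k\ge-\eta_n,
\quad\text{where }\ \eta_n=\sum_{k\ge n}\frac{(k^{1/4}+|\lambda|)^2}{2k^2}.
\end{equation}
Note that $\eta_n\downarrow0$.

Let $U_N=\{q_n+\dots+q_N\ge1\}\in\cA$. Define $p_n,\dots,p_N$ by
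$$
p_n+\dots+p_k=\min\{1,\,q_n+\dots+q_k\}\qquad(n\le k\le N),
$$
and let $p_{N+1}=1-(p_n+\dots+p_N)$. At each point of $U_N$, the sum $\sum_{k=n}^{N+1}p_k(g_k-\lambda)$ is a convex combination of two consecutive partial sums from \eqref{e:regret}. Therefore $\sum_kp_kg_k\ge\lambda-\eta_n$ on $U_N$. By Step 1, $[\lambda-\eta_n,-\infty]_{U_N}\in G^\downarrow(P_n,n)$. The sets $U_N$ increase with $N$, so $H_n=\bigvee_NU_N\in\widehat\cA$ satisfies
$$
[\lambda-\eta_n,-\infty]_{H_n}\in G^\downarrow(P_n,n).
$$

Put $H=\bigwedge_nH_n\in\widehat\cA$. For $m\ge n$ we have $[\lambda-\eta_m,-\infty]_H\in G^\downarrow(P_m,m)\subset G^\downarrow(P_n,n)$. Taking the supremum over $m$ gives $[\lambda,-\infty]_H\in G^\downarrow(P_n,n)$ for all $n$. Thus $H$ is high for $\cA$.

\emph{Step 3.} Repeat Step 2 with $d'_k=(\mu-g_k)/k$ and starting time $m$. This produces functions $s'_k,q'_k$ and sets $H'_m$ such that $H'=\bigwedge_mH'_m$ is low for $\cA$.

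Since $d_k+d'_k=(\mu-\lambda)/k$, we have $s_k+s'_k\to\infty$ at every point of $K$, whatever the starting times $n$ and $m$ are. Hence $\sum_k(q_k+q'_k)=\infty$ everywhere, and so $H_n\cup H'_m=K$ for all $n$ and $m$. The infinite distributive law gives $H\cup H'=K$. Thus $H^c\subset H'$ is low.
\end{proof}

\begin{lemma}\label{l:general}
The conclusion of Lemma \ref{l:countable} holds for every invariant subalgebra $\cA$.
\end{lemma}

\begin{proof}
We use induction on $\kappa=|\cA|$, which we may assume uncountable. Enumerate $\cA$ in order type $\kappa$, and let $\cA_\alpha$ be the smallest invariant subalgebra containing the elements with index below $\alpha$. These algebras increase, their union is $\cA$, and $|\cA_\alpha|\le\max\{|\alpha|,\aleph_0\}<\kappa$. Choose $H_\alpha\in\widehat{\cA_\alpha}$ such that $H_\alpha$ is high and $H_\alpha^c$ is low for $\cA_\alpha$.

We show by induction on $r$ that $H_{\alpha_1}\cup\dots\cup H_{\alpha_r}$ is high for $\cA_{\alpha_1}$ whenever $\alpha_1<\dots<\alpha_r$. The set $J=H_{\alpha_2}\cup\dots\cup H_{\alpha_r}$ is high for $\cA_{\alpha_2}$, hence for $\cA_{\alpha_1}$. Since $H_{\alpha_1}\in\widehat{\cA_{\alpha_1}}$, Lemma \ref{l:mix} yields
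$$
[\lambda,-\infty]_{H_{\alpha_1}\cup J}
=\big[[\lambda,-\infty]_{H_{\alpha_1}},[\lambda,-\infty]_J\big]_{H_{\alpha_1}}\in G^\downarrow(\cA_{\alpha_1}).
$$

Passing to directed suprema, $\bigvee_{\beta\ge\alpha}H_\beta$ is high for $\cA_\alpha$. Symmetrically, $\bigvee_{\beta\ge\alpha}H_\beta^c$ is low for $\cA_\alpha$. Let
$$
H=\bigwedge_\alpha\bigvee_{\beta\ge\alpha}H_\beta\in\widehat\cA .
$$
For each $\alpha$ we have $H\subset\bigvee_{\beta\ge\alpha}H_\beta$ and $H^c\subset\bigvee_{\beta\ge\alpha}H_\beta^c$. So $H$ is high and $H^c$ is low for every $\cA_\alpha$. The same holds for $\cA$, since every partition in $\cA$ lies in some $\cA_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:select}]
We have $f\vee g=[f,g]_H$, where $H$ is the closure of $\{f>g\}$. By Lemma \ref{l:mix}, $G^\downarrow(\cB)$ is therefore closed under finite suprema. It contains $-\infty$ and is lower closed, so it has a largest element $\phi$. Likewise $G^\uparrow(\cB)$ has a smallest element $\psi$.

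Suppose $\phi(t)<\lambda<\mu<\psi(t)$ for some $t\in K$. Take $H$ from Lemma \ref{l:general} for these $\lambda,\mu$ and $\cA=\cB$. If $t\in H$ then $\phi(t)\ge\lambda$, and otherwise $\psi(t)\le\mu$. Both are impossible. Hence $\psi\le\phi$, and so $\phi\in G^\uparrow(\cB)$ as well.
\end{proof}

\section{Stability under a Fatou norm}\label{s:stability}

\begin{theorem}\label{t:main}
Let $X$ be a Dedekind complete Banach lattice with a Fatou norm, and let $T:X\to X$ be an $\vr$-BP linear map. Then $T$ is bounded, and there is a BP operator $S$ with $\|S\|\le\|T\|$ and $\|T-S\|\le4\vr$.
\end{theorem}

This is a special case of the next result. Recall that $Y$ is \emph{monotonically complete} if every norm bounded increasing net in $Y_+$ has a supremum.

\begin{theorem}\label{t:pair}
Let the Banach lattices $X$ and $Y$ be order dense ideals of a Dedekind complete vector lattice, and let $Y$ have a Fatou norm. Assume that $Y$ is monotonically complete, or that $X$ and $Y$ coincide as sets. Then every $\vr$-BP linear map $T:X\to Y$ is bounded, and there is a BP operator $S:X\to Y$ with $\|S\|\le\|T\|$ and $\|T-S\|\le4\vr$.
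\end{theorem}

Boundedness is Theorem \ref{t:auto}. By the Maeda--Ogasawara theorem \cite[Theorem 7.29]{AB}, we may regard $X$ and $Y$ as order dense ideals of $C^\infty(K)$. Here $K$ is extremally disconnected and compact, and $C^\infty(K)$ consists of the functions in $\oC$ which are finite on a dense set. We identify functions with the corresponding multiplication operators.

We first recall the averaging from \cite[Lemma 5.4]{OT}. Taking $y=\chi_{H^c}|T\chi_Hx|$ in Definition \ref{d:pair} shows that $\|\chi_{H^c}T\chi_H\|\le\vr$ for $H\in\cB$. For a partition $Q$ let $T_Q=\sum_{A\in Q}\chi_AT\chi_A$. Averaging over all $Q$-measurable sets $H$, with $r_H=\chi_H-\chi_{H^c}$, we have
$$
T_Q=\ave_H\,r_HTr_H,\qquad T-T_Q=4\,\ave_H\,\chi_{H^c}T\chi_H .
$$
Consequently,
\begin{equation}\label{e:ave}
\|T_Q\|\le\|T\|,\qquad\|T-T_Q\|\le4\vr .
\end{equation}

Extend the norm of $Y$ to non-negative $u\in\oC$ by
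$$
\rho(u)=\sup\{\|y\|:y\in Y,\ 0\le y\le u\}\in[0,\infty].
$$
If $0\le u_i\uparrow u$ and $y$ is as in this supremum, then $y\wedge u_i\uparrow y$ in $Y$. So the Fatou property gives
\begin{equation}\label{e:fatou}
0\le u_i\uparrow u\quad\Longrightarrow\quad\rho(u_i)\uparrow\rho(u).
\end{equation}

Let $\cI=\{A\in\cB:\chi_A\in X\cap Y\}$. This is an ideal of $\cB$ whose union is dense in $K$. For $A\in\cI$, choose a simple function $\gamma_n(A)$ with $|\gamma_n(A)|\le n^{1/4}\chi_A$ which is uniformly within $1/n$ of the truncation
$$
\big((\chi_AT\chi_A)\wedge n^{1/4}\big)\vee(-n^{1/4}).
$$
In this formula $T\chi_A$ is the value of $T$ at the vector $\chi_A$. For $A\notin\cI$ put $\gamma_n(A)=0$. Let $\phi$ be the function given by Theorem \ref{t:select}.

\begin{lemma}\label{l:transfer}
Suppose $x\in X$, $z\in Y$, and $\|z-T_Qx\|\le c$ for all partitions $Q$. Let $B\in\cI$ be such that $\chi_Bx$ is simple and $\chi_Bz$ is bounded. Then, with the convention $0\cdot\infty=0$,
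$$
\rho\big(\chi_B|z-\phi x|\big)\le c .
$$
\end{lemma}

\begin{proof}
On the clopen set $B'=B\cap\{x\ne0\}$, the function $w=z/x$ is bounded and continuous. Split $B'$ into clopen sets $B^+$ and $B^-$ with $\phi\ge w$ on $B^+$ and $\phi\le w$ on $B^-$. Choose $P$ so that $B$, $B^+$ and $\chi_Bx$ are $P$-measurable, and let $n$ satisfy $n^{1/4}\ge\sup|w|$.

Let $g$ be a function of the form \eqref{e:gen}, with partition $Q$. If $A\in Q$ and $A\subset B$, then $x$ has a constant value $\xi$ on $A$, and $T_Qx=\xi\,T(\chi_A)$ on $A$. If $\xi\neq0$, truncating $T(\chi_A)$ at the levels $\pm n_A^{1/4}$ does not increase its pointwise distance from $w$. If $\xi=0$, both $gx$ and $T_Qx$ vanish on $A$. Hence $|z-gx|\le|z-T_Qx|+|x|/n$ on $B$. By convexity,
\begin{equation}\label{e:cn}
\|\chi_B(z-gx)\|\le c_n:=c+\|\chi_Bx\|_Y/n\qquad\text{for all }g\in G(P,n).
\end{equation}

For $f,h\in\oC$ define $F(f,h)\in\oC$ by
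$$
F(f,h)=\begin{cases}
|x|\,(f-w)_+&\text{on }B^+,\\
|x|\,(w-h)_+&\text{on }B^-,\\
|z|&\text{on }B\setminus B',\\
0&\text{off }B.
\end{cases}
$$
If $f,h\in G(P,n)$, then $g=[f,h]_{B^+}\in G(P,n)$ by Lemma \ref{l:mix}, and $F(f,h)\le\chi_B|z-gx|$. So $\rho(F(f,h))\le c_n$ by \eqref{e:cn}.

Fix $h\in G(P,n)$. By \eqref{e:fatou}, the set $\{f:\rho(F(f,h))\le c_n\}$ is lower closed. It contains $G(P,n)$, and therefore contains $\phi$. Thus the set $\{h:\rho(F(\phi,h))\le c_n\}$ contains $G(P,n)$. It is upper closed, again by \eqref{e:fatou}, so it also contains $\phi$. Since $F(\phi,\phi)=\chi_B|z-\phi x|$, it remains to let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pair}]
By \eqref{e:ave} and Lemma \ref{l:transfer}, with $x=\chi_B$ and $z=0$,
\begin{equation}\label{e:finite}
\rho(\chi_B|\phi|)\le\|T\|\,\|\chi_B\|_X\qquad(B\in\cI).
\end{equation}
So $|\phi|$ is not identically infinite on any non-empty open set, that is, $\phi\in C^\infty(K)$.

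Call $x\in X$ a \emph{step element} if the clopen sets on which it is constant have dense union. For such $x$ and any $z\in Y$, the sets $B$ allowed in Lemma \ref{l:transfer} form an upward directed family with supremum $K$. Apply the lemma with $z=0$ and with $z=Tx$. By \eqref{e:ave} and \eqref{e:fatou},
\begin{equation}\label{e:step}
\rho(|\phi x|)\le\|T\|\,\|x\|,\qquad\rho(|Tx-\phi x|)\le4\vr\|x\|
\end{equation}
for every step element $x$.

Given $x\in X_+$ and $\theta>1$, let $E_k$ be the closure of $\{x>\theta^k\}$ for $k\in\mathbb Z$. Then $x'=\bigvee_k\theta^k\chi_{E_k}$ is a step element with $x'\le x\le\theta x'$. It follows that step elements are norm dense in $X$, and that the first inequality in \eqref{e:step} holds for every $x\in X$.

Next we check that $\phi x\in Y$ for all $x\in X$. The set $\{y\in Y:0\le y\le|\phi x|\}$ is upward directed and norm bounded, and its supremum in $C^\infty(K)$ is $|\phi x|$. This settles the case of monotonically complete $Y$. If $X$ and $Y$ coincide as sets, then their norms are equivalent, being complete lattice norms. In that case \eqref{e:finite} shows that $\phi$ is bounded, and again $\phi x\in Y$.

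Thus $Sx=\phi x$ defines a BP operator $X\to Y$ with $\|S\|\le\|T\|$. By density, the second inequality in \eqref{e:step} gives $\|T-S\|\le4\vr$.
\end{proof}

Dual Banach lattices are Dedekind complete and have Fatou norms. So Corollary \ref{c:center} and Theorem \ref{t:main} give a statement with no hypothesis on the lattice.

\begin{corollary}
If $T$ is an $\vr$-BP linear map on a Banach lattice $X$, then there is a BP operator $S$ on $X^*$ with $\|S\|\le\|T\|$ and $\|T^*-S\|\le4\vr$.
\end{corollary}

\begin{remark}\label{r:weak}
Suppose $X$ is Dedekind complete and carries a Fatou norm $\triple{\cdot}$ with $\triple{x}\le\|x\|\le\mathfrak f\,\triple{x}$. Theorem \ref{t:pair}, with $Y=(X,\triple{\cdot})$, puts every $\vr$-BP map on $X$ within $4\mathfrak f\vr$ of a BP operator.

For positive maps, \cite[Proposition 5.2]{OT} gives this bound whenever $X$ is Dedekind complete and its norm is \emph{weakly Fatou} with constant $\mathfrak f$, that is, $0\le x_i\uparrow x$ implies $\|x\|\le\mathfrak f\sup_i\|x_i\|$. On a K\"othe function space the two hypotheses agree, as one can take the second associate norm for $\triple{\cdot}$ \cite[Chapter 15]{Za}. On a general Banach lattice, a weakly Fatou norm need not be equivalent to a Fatou norm. This is due to Elliott; see \cite[Theorem 3.1]{ATT}. Our proof does not apply to such norms.
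\end{remark}

\section{The stability constant}\label{s:constant}

Our two examples use the grid $\Omega=\{1,\dots,n\}^2$. A \emph{line} $L$ is a row or a column of $\Omega$. Put $\sigma_L=1$ for rows and $\sigma_L=-1$ for columns, and let $m_L(f)$ be the mean of $f$ over $L$. Then
\begin{equation}\label{e:lines}
\sum_L\sigma_Lm_L=0 .
\end{equation}
On a finite set, the BP maps are the multiplication operators, and $T$ is $\vr$-BP exactly when $\|\chi_{H^c}T\chi_H\|\le\vr$ for all subsets $H$.

\begin{proposition}\label{p:sharp}
The constant $4$ in Theorem \ref{t:pair} is best possible, even for finite dimensional $X$ and $Y$.
\end{proposition}

\begin{proof}
Let $n\ge4$. Both spaces are $\mathbb R^\Omega$. The unit ball of $X$ is the convex hull of $\bigcup_L\{x:|x|\le\chi_L\}$, and $\|y\|_Y=\max_Lm_L(|y|)$. Let
$$
Tx=\sum_L\sigma_Lm_L(x)\chi_L .
$$
If $|x|\le\chi_{L\cap H}$ and $p=m_L(\chi_H)$, then $|Tx|\le p\chi_L+1/n$. Hence
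$$
\|\chi_{H^c}Tx\|_Y\le\max\{p(1-p),1/n\}+1/n\le1/4+1/n .
$$
So $T$ is $(1/4+1/n)$-BP. On the other hand, $T(\chi_L)=\sigma_L(\chi_L-1/n)$. Thus, for every function $\phi$ and every line $L$,
$$
\|T-\phi\|\ge\sigma_Lm_L\big(T(\chi_L)-\phi\chi_L\big)=1-1/n-\sigma_Lm_L(\phi).
$$
Averaging over $L$ and using \eqref{e:lines}, we get $\|T-\phi\|\ge1-1/n$. Now let $n\to\infty$.
\end{proof}

When $X=Y$, the off-diagonal corners of $T$ can be composed with each other. This leads to a smaller constant in the setting of \cite[Theorem 5.1]{OT}.

\begin{theorem}\label{t:389}
If $X$ is order continuous and $T:X\to X$ is $\vr$-BP, then there is a BP operator $S$ with $\|S\|\le\|T\|$ and $\|T-S\|\le3.89\,\vr$.
\end{theorem}

We keep the notation of Section \ref{s:stability}, and use the diagonal constructed in the proof of \cite[Theorem 5.1]{OT}. Fix an ultrafilter on the set of partitions which contains every set $\{Q:P\prec Q\}$. For a bounded operator $V$ on $X$, the adjoints of the $V_Q$ converge along it, pointwise in the weak$^*$ topology, to an operator $U$ on $X^*$. By order continuity, every band projection on $X^*$ is the adjoint of one on $X$, and $X$ is an ideal in $X^{**}$ \cite[Section 2.4]{MN}. So $U$ commutes with all band projections and is central, and $\Delta V=U^*|_X$ is a central operator on $X$. The map $\Delta$ is a linear contraction which fixes central operators, and $V_Q\to\Delta V$ in the weak operator topology.

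\begin{lemma}\label{l:twelve}
Let $T$ be $1$-BP, and let $W=T-\Delta T$.
\begin{enumerate}
\item If $h$ is simple and $|h|\le1$, then $\|(1-h)W(1+h)\|\le4$.
\item If $D$ is a central contraction, then $\|WDW\|\le12$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|\chi_{H^c}W\chi_H\|\le1$ for all $H$, and $W_Q\to0$ weakly.

(1) Let $a=(1+h)/2$ be $Q$-measurable. Form a random set $H$ by including the members $A$ of $Q$ independently, with probability $a|_A$. The expectation of $\chi_{H^c}W\chi_H$ is $(1-a)(W-W_Q)a$, which is therefore a contraction. Pass to the limit in $Q$.

(2) Let $V=WDW$. The operator
$$
(1+r_H)WD(1-r_H)W(1+r_H)=8\,(\chi_HW\chi_{H^c})\,D\,(\chi_{H^c}W\chi_H)
$$
has norm at most $8$. When we average over the $Q$-measurable sets $H$, the terms of odd degree in $r_H$ cancel, leaving $V+V_Q-W_QDW-WDW_Q$. In the limit, $\|V+\Delta V\|\le8$. Applying $\Delta$ gives $\|\Delta V\|\le4$, whence $\|V\|\le12$.
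\end{proof}

\begin{proof}[Proof of Theorem \ref{t:389}]
We may assume $\vr=1$. Let $S=\Delta T$ and $W=T-S$. Take norm one vectors $x\in X$ and $x^*\in X^*$, and put $c=x^*(Wx)$ and $\eta=\|W\|-c$.

By \cite[Theorem 1.b.14]{LT}, the band generated by $|x|+|Wx|$ is a K\"othe function space on a probability space. On this band $x^*$ and $W^*x^*$ act by integration against functions $\xi$ and $\zeta$. Let $u=\xi\cdot Wx$ and $v=\zeta\cdot x$, so that $\int u=\int v=c$. We have $\int|\xi x|\le1$. Also $\int|\zeta\cdot Wx|\le12$, by Lemma \ref{l:twelve}(2) with $D$ a change of signs. The Cauchy--Schwarz inequality gives
\begin{equation}\label{e:CS}
\int\sqrt{|uv|}\le\sqrt{12}.
\end{equation}

Let $A$ be a measurable set, $R$ the corresponding band projection on $X$, and $\theta=x^*(RWRx)$. From $x^*\big((I-2R)W(I-2R)x\big)\le c+\eta$ we get
$$
\theta\le\frac12\int_A(u+v)+\frac\eta4 .
$$
Hence Lemma \ref{l:twelve}(1), with $h=R/2$, yields
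$$
4\ge c+\frac12\int_A(v-u)-\frac\theta4\ge c+\frac18\int_A(3v-5u)-\frac\eta{16}.
$$
Thus $\int(3v-5u)_+\le8(4-c)+\eta/2$. Taking $h=-R/2$ gives the same bound for $\int(3u-5v)_+$.

For all real $u$ and $v$,
$$
u+v\le\frac8{\sqrt{15}}\sqrt{|uv|}+\frac13(3v-5u)_++\frac13(3u-5v)_+ .
$$
To check this, assume $u\le v$. If $u\le0$, then $u+v\le v-\frac53u$. If $0<u\le v\le\frac53u$, then $(u+v)/\sqrt{uv}\le8/\sqrt{15}$. If $0<\frac53u\le v$, then $u+v-(v-\frac53u)=\frac83u\le\frac8{\sqrt{15}}\sqrt{uv}$.

Integrating this inequality and using \eqref{e:CS}, we find
$$
2c\le\frac{16}{\sqrt5}+\frac{16}3(4-c)+\frac\eta3 .
$$
Since $\eta$ can be made arbitrarily small, $\|W\|\le(32+24/\sqrt5)/11<3.89$.
\end{proof}

\begin{proposition}
The constant in Theorem \ref{t:389} cannot be smaller than $5/2$, even for finite dimensional $X$.
\end{proposition}

\begin{proof}
For each line $L$, add to $\mathbb R^\Omega$ two new coordinates, with unit vectors $a_L,b_L$ and coordinate functionals $a_L^*,b_L^*$. Define $T=\sum_L\sigma_LT_L$, where
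$$
T_Lz=\big(m_L(z)+\tfrac34a_L^*(z)\big)\chi_L+\tfrac34m_L(z)\,b_L .
$$
With $\|\cdot\|_2$ denoting the Euclidean norm, consider the solid sets
\begin{align*}
V_L&=\{z:|z|\le a_L+\chi_L\},\\
W_L&=\{f+tb_L: f\in\mathbb R^L,\ m_L(f^2)\le1,\ m_L(|f|)+|t|\le1\},\\
Z&=\Big\{f+\sum_Lt_Lb_L: f\in\mathbb R^\Omega,\ \|f\|_2\le1,\ \max_L|t_L|\le n^{-1/2}\Big\}.
\end{align*}
Let the unit ball of $X$ be the convex hull of $\frac{\sqrt n}2Z\cup\bigcup_L(V_L\cup W_L)$.

First, for every set $H$ of coordinates, $\chi_{H^c}T_L\chi_H$ maps $V_L\cup W_L$ into $W_L$. Indeed, let $p=m_L(\chi_H)$ and $q=1-p$, and note that $t(\frac74-t)^2\le\frac{343}{432}<1$ on $[0,1]$. The image of $z\in V_L$ is dominated in modulus by $(p+\frac34)\chi_{L\setminus H}+\frac34p\,b_L$. This vector lies in $W_L$, because
$$
q(\tfrac74-q)^2\le1\quad\text{and}\quad(p+\tfrac34)q+\tfrac34p=pq+\tfrac34\le1 .
$$
By the Cauchy--Schwarz inequality, the image of $z\in W_L$ is dominated in modulus by $\sqrt p\,(\chi_{L\setminus H}+\frac34b_L)$. This vector lies in $W_L$ too, because $pq\le1$ and $\sqrt p\,(\frac74-p)\le1$.

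Second, if $z\in V_L\cup W_L$, then
$$
(T-\sigma_LT_L)z=-\sigma_L\sum_{L'}m_{L'}(z)\big(\chi_{L'}+\tfrac34b_{L'}\big),
$$
where $L'$ runs over the lines crossing $L$. This vector is in $Z$, since $\sum_{L'}m_{L'}(z)^2=m_L(z^2)/n\le1/n$.

Third, $T(Z)\subset Z$. Indeed, $|m_L(f)|\le n^{-1/2}\|f\|_2$, and $f\mapsto\sum_L\sigma_Lm_L(f)\chi_L$ is a difference of two orthogonal projections, hence a Euclidean contraction.

These three facts show that $T$ is $(1+2/\sqrt n)$-BP. Now $x_L=a_L+\chi_L$ has norm at most $1$. So does $x_L^*=m_L+b_L^*$, as one checks on the generating sets of the ball. For every multiplication operator $\phi$,
$$
\|T-\phi\|\ge\sigma_Lx_L^*(Tx_L-\phi x_L)=\tfrac52-\tfrac1n-\sigma_Lm_L(\phi).
$$
By \eqref{e:lines}, $\|T-\phi\|\ge\frac52-\frac1n$. Let $n\to\infty$.
\end{proof}

\section{A counterexample}\label{s:counter}

The Fatou hypothesis cannot be omitted from Theorem \ref{t:main}, as the renormings of $\ell_\infty$ given by \cite[Remark 6.5]{OT} show. We finish by showing that Dedekind completeness cannot be replaced by its countable version. The construction is modelled on the classical device of gluing Tychonoff planks.

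\begin{proposition}
There is a $\sigma$-Dedekind complete AM-space $X$ with a Fatou norm and the following property. For every $\vr>0$, some positive $\vr$-BP contraction on $X$ is at distance at least $1/2$ from every BP operator.
\end{proposition}

\begin{proof}
Take disjoint sets $I_1,I_2,\dots$ with $|I_k|=\aleph_k$. Let $I=\bigcup_kI_k$ and $\Gamma=\bigcup_k(I_k\times I_{k+1})$. Let $X$ consist of those $f\in\ell_\infty(\Gamma)$ for which there is a countably supported $u_f:I\to\mathbb R$ with
$$
f(i,j)=u_f(i)+u_f(j)\qquad\text{for all but countably many }(i,j)\in\Gamma .
$$
For $i\in I$, let $\Gamma_i$ be the uncountable set of pairs in $\Gamma$ having $i$ as one of their coordinates. Then $f=u_f(i)$ at all but countably many points of $\Gamma_i$. So $u_f$ is unique, and $f\mapsto u_f(i)$ is a positive functional of norm at most $1$.

For all but countably many $(i,j)$, at most one of $u_f(i)$ and $u_f(j)$ is non-zero. Hence $|f|\in X$, with $u_{|f|}=|u_f|$. Also, $X$ is closed under pointwise limits of bounded sequences, because a countable union of exceptional sets is countable. Thus $X$ is a $\sigma$-Dedekind complete closed sublattice of $\ell_\infty(\Gamma)$. It contains the unit vectors. Therefore suprema in $X$ are pointwise, the norm is Fatou, and every BP operator is multiplication by a function on $\Gamma$.

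Fix an integer $N\ge1/\vr$, let $t_k=\min\{1,(k-1)/N\}$, and define
$$
Tf(i,j)=t_kf(i,j)+(t_{k+1}-t_k)\,u_f(j)\qquad\text{for }(i,j)\in I_k\times I_{k+1}.
$$
Then $Tf\in X$, with $u_{Tf}=t_ku_f$ on $I_k$. The operator $T$ is a positive contraction. It is $\vr$-BP, since $|Tf|\le\|f\|/N$ wherever $f$ vanishes.

Let $S$ be a BP operator, given by multiplication by $\phi$. Since $S\chi_{\Gamma_i}\in X$, the function $\phi$ equals a constant $\phi_i$ at all but countably many points of $\Gamma_i$. Applying the functional $f\mapsto u_f(i)$ to $(T-S)\chi_{\Gamma_i}$ gives
\begin{equation}\label{e:plank}
|t_k-\phi_i|\le\|T-S\|\qquad(i\in I_k).
\end{equation}

Fix $k$. All but at most $\aleph_k$ of the points $j\in I_{k+1}$ satisfy $\phi(i,j)=\phi_i$ for every $i\in I_k$. For each such $j$ we have $\phi_i=\phi_j$ for all but countably many $i\in I_k$. Hence there is a number $c_k$ such that $\phi_i=c_k$ for all but countably many $i\in I_k$, and $\phi_j=c_k$ for all but at most $\aleph_k$ of the $j\in I_{k+1}$. As $|I_{k+1}|>\aleph_k$, it follows that $c_{k+1}=c_k$ for all $k$.

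Now \eqref{e:plank}, with $k=1$ and $k=N+1$, gives
$$
\|T-S\|\ge\max\{|c_1|,|1-c_1|\}\ge\tfrac12 .\qedhere
$$
\end{proof}

\end{document}
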